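# A short proof of Pliego's theorem on $B_2[g]$ bases with one small summand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pliego proved that for every $g\ge2$ there is a $B_2[g]$ sequence $A$ with $|A\cap[1,x]|\gg x^{g/(2g+1)}$ such that every large $n$ is a sum of three elements of $A$, one of which is $O(n^{1/g}(\log n)^{2+1/g})$. We give a short proof of the full theorem. Its only tools are the inequalities of Markov and Chebyshev and the Borel–Cantelli lemma.

## 1. Introduction

A set $A$ of positive integers is a *$B_2[g]$ sequence* if every integer has at most $g$ representations $a+b$ with $a,b\in A$ and $a\le b$. The $B_2[1]$ sequences are the Sidon sequences. Write $A(x)=|A\cap[1,x]|$. We prove the following theorem of Pliego [10, Theorem 1.1], with explicit constants that we have not tried to optimise.

**Theorem.** *For every integer $g\ge2$ there is a $B_2[g]$ sequence $A$ with the following two properties.*

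1. *$A(x)\ge 10^{-3}x^{g/(2g+1)}$ for all sufficiently large $x$.*
2. *Every sufficiently large integer $n$ can be written as*
$$n=a_1+a_2+a_3,\qquad a_1,a_2,a_3\in A,\qquad a_3\le n^{1/g}\,(10^{11}g\log n)^{2+1/g}.$$

### Previous results

For the counting function alone, Erdős and Rényi [4] obtained $B_2[g]$ sequences with $A(x)\ge x^{g/(2g+2)-o(1)}$. Cilleruelo improved this to $x^{g/(2g+1)-o(1)}$ by the alteration method [1], and later to $A(x)\gg x^{g/(2g+1)}$ by a greedy algorithm [3]. For $g\le2$, Ruzsa's Sidon sequence [11], with $A(x)=x^{\sqrt2-1+o(1)}$, is denser. None of these results gives property 2.

As for bases, Cilleruelo [2] constructed a $B_2[2]$ asymptotic basis of order three, and Pilatte [9] constructed a Sidon one. Niu [8] showed that in the Sidon case one summand can be taken to be at most $n^{1-\eta}$, for any $0<\eta<0.0527$.

To my knowledge, Pliego's bound on $a_3$ is the best known for each $g\ge2$, and his is the only previous proof. He takes a random set, finds representations of $n$ by Janson's inequality, and deletes elements to obtain the $B_2[g]$ property. Most of the work lies in showing that some representation survives. For this he estimates the $\lceil\log n\rceil$-th moment of a count of $(2g+4)$-tuples, sorting the overlaps between tuples into twelve classes. An auxiliary Sidon basis of a cyclic group, taken from [2], is used to limit coincidences among the variables.

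### What is new

The contribution of this paper is the proof. It needs no correlation inequality, no auxiliary modular construction and no analysis of overlaps. Two changes make this possible.

* **Only one summand is treated as random.** We first fix the small elements of the *final* set $A$. The $B_2[g]$ property itself forces them to have many distinct sums $a_2+a_3$. It then suffices to show that $A$ meets a given large set, namely the set of numbers $n-a_2-a_3$.
* **At each scale, the deleted sets are disjoint.** We delete a maximal disjoint family of the *upper parts* of the forbidden configurations. Once the smaller integers are fixed, disjoint upper parts appear independently. A single expectation calculation then gives an exponential tail bound for the number of deletions from any given set.

The random model is that of Erdős and Rényi [4], and its alteration in this problem goes back to [1, 2, 10]. Deleting a maximal disjoint family is a device used by Krivelevich [7] for Ramsey numbers; see also [6]. Inequality (3) below is an exponential-moment form of the disjointness lemma of Erdős and Tetali [5]. No result from these papers is assumed.

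## 2. The construction

Fix $g\ge2$ and put
$$\beta=\frac g{2g+1},\qquad c=\frac1{50},\qquad p_x=c\,x^{\beta-1},\qquad \mu(T)=\sum_{x\in T}p_x .$$
Note that $2/5\le\beta<1/2$ and that $p_x$ is decreasing. Let $R$ be a random set containing each positive integer $x$ independently with probability $p_x$. Intervals are sets of integers, and $N$ always denotes one of $1,2,4,8,\dots$.

A *pair with sum $m$* is a set $\{u,v\}$ of positive integers with $u+v=m$, where $u=v$ is allowed. Distinct pairs with the same sum are disjoint. An *$N$-clash* is a union $S$ of $g+1$ distinct pairs with a common sum $m\in[2N,4N)$. Its *top* is $S\cap[N,4N)$. The top is nonempty, since it contains the larger element of each pair, and it has at most $2g+2$ elements.

For each $N$, fix an ordering of all $N$-clashes. Go through those contained in $R$, and *select* each one whose top is disjoint from the tops of the $N$-clashes already selected. Let $Z_N$ be the union of the selected tops, and define
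$$A=R\setminus\bigcup_N Z_N .$$

**The set $A$ is always a $B_2[g]$ sequence.** Otherwise $A$ would contain an $N$-clash for some $N$. But every $N$-clash contained in $R$ meets $Z_N$, whether or not it was selected.

The set $Z_N$ lies in $[N,4N)$ and is determined by $R\cap[1,4N)$. Hence, for every $y$,
$$A\cap[1,y]\ \text{ is determined by }\ R\cap[1,4y].\tag{1}$$

## 3. Few elements of a given set are deleted

**Lemma.** *Let $B\subset[1,N)$ satisfy $1+|B|\le3cN^\beta$, and let $\mathbb P_B$ denote probability conditional on $R\cap[1,N)=B$. Then for every finite set $T$ of positive integers,*
$$\mathbb P_B\big(|Z_N\cap T|\ge\mu(T)/8\big)\le e^{-\mu(T)/16}.$$

*Proof.* Write $q(S)=\mathbb P_B(S\subset R)$. Thus $q(S)=\prod_{y\in S}q_y$, where $q_y=\mathbf 1_B(y)$ for $y<N$ and $q_y=p_y$ for $y\ge N$. Put
$$K=1+\sum_{y<4N}q_y\le1+|B|+3Np_N\le6cN^\beta .$$

Fix $x\in[N,4N)$ and $m\in[2N,4N)$. The larger element of a pair with sum $m$ is at least $N$, so
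$$\sum_{y<4N}q(\{x,y\})\le p_xK,\qquad\qquad \sum_{v\le m/2}q(\{v,m-v\})\le p_NK .$$
The term $1$ in $K$ accounts for the cases $y=x$ and $v=m/2$.

An $N$-clash containing $x$ is the disjoint union of a pair $\{x,y\}$ and $g$ further pairs with sum $x+y\in[2N,4N)$. Summing over these clashes gives
$$\sum_{S\ni x}q(S)\le p_xK\,(p_NK)^g\le 6^{g+1}c^{2g+1}N^{(2g+1)\beta-g}\,p_x=6^{g+1}c^{2g+1}p_x.\tag{2}$$

Let $\mathcal S$ be the family of all $N$-clashes whose tops meet $T$, and let $\mathcal F\subset\mathcal S$ be the random family of those that are selected. Then $|Z_N\cap T|\le(2g+2)|\mathcal F|$.

Any possible value $\mathcal G$ of $\mathcal F$ consists of clashes with disjoint tops. Since $R\cap[1,N)$ is fixed, the events $S\subset R$ for $S\in\mathcal G$ are independent under $\mathbb P_B$. Therefore $\mathbb P_B(\mathcal F=\mathcal G)\le\prod_{S\in\mathcal G}q(S)$. With $z=e^{2g+2}$, we obtain
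$$\mathbb E_B\,e^{|Z_N\cap T|}\le\mathbb E_B\,z^{|\mathcal F|}\le\sum_{\mathcal G\subset\mathcal S}\ \prod_{S\in\mathcal G}z\,q(S)=\prod_{S\in\mathcal S}\big(1+z\,q(S)\big)\le\exp\Big(z\sum_{S\in\mathcal S}q(S)\Big).\tag{3}$$

Summing (2) over $x\in T\cap[N,4N)$ and using $6e^2c<1$, we find
$$z\sum_{S\in\mathcal S}q(S)\le(6e^2c)^{g+1}c^g\,\mu(T)\le\mu(T)/16 .$$
By Markov's inequality, the probability in the lemma is at most $e^{-\mu(T)/8}e^{\mu(T)/16}$. $\square$

## 4. The set $A$ meets large sets chosen in advance

**Proposition.** *For each $n$, let $T_n\subset(n/2,n]$ be a set determined by $R\cap[1,n/8]$, and put $\mu_n=\mu(T_n)$. Almost surely, every sufficiently large $n$ with $\mu_n\ge32\log n$ satisfies*
$$|A\cap T_n|\ge\mu_n/8 .$$

*Proof.* Let $G_N$ be the event $1+|R\cap[1,N)|\le3cN^\beta$. Both the mean and the variance of $|R\cap[1,N)|$ are at most
$$\sum_{x<N}p_x\le cN^\beta/\beta\le\tfrac52cN^\beta .$$
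By Chebyshev's inequality, $G_N$ fails with probability $O(N^{-\beta})$. This is summable over powers of two, so almost surely $G_N$ holds for all large $N$.

The set $Z_N$ can meet $(n/2,n]$ only if $n/8<N\le n$, and there are at most three such $N$. Call $n$ *bad* if $\mu_n\ge32\log n$ and at least one of the following occurs:

* (a) $|R\cap T_n|\le\mu_n/2$;
* (b) for some $N\in(n/8,n]$, the event $G_N$ holds and $|Z_N\cap T_n|\ge\mu_n/8$.

For (a), condition on $R\cap[1,n/8]$. This fixes $T_n$ and does not affect the distribution of $R\cap(n/2,n]$. Apply Markov's inequality to $e^{-|R\cap T_n|}$. Since $1-e^{-1}>5/8$, the conditional probability of (a) is at most
$$e^{\mu_n/2}\prod_{x\in T_n}\big(1-(1-e^{-1})p_x\big)\le e^{-\mu_n/8}.$$

For each $N$ in (b), condition instead on $R\cap[1,N)$. This determines whether $G_N$ holds, and it fixes $T_n$ because $N>n/8$. By the Lemma, the conditional probability of (b) for this $N$ is at most $e^{-\mu_n/16}$.

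Each of these bounds is at most $n^{-2}$ when $\mu_n\ge32\log n$. Hence $\mathbb P(n\text{ is bad})\le4n^{-2}$, and by Borel–Cantelli almost surely only finitely many $n$ are bad. So almost surely, every large $n$ with $\mu_n\ge32\log n$ satisfies
$$|A\cap T_n|\ge|R\cap T_n|-\sum_{n/8<N\le n}|Z_N\cap T_n|\ge\frac{\mu_n}2-\frac{3\mu_n}8=\frac{\mu_n}8.\qquad\square$$

## 5. Proof of the Theorem

We apply the Proposition twice.

**Property 1.** Take $T_n=(n/2,n]$. Then $\mu_n\ge np_n/2=n^\beta/100$, so almost surely $A(n)\ge n^\beta/800$ for all large integers $n$. Hence, almost surely,
$$A(x)\ge10^{-3}x^\beta\quad\text{for all large real }x.\tag{4}$$

**Property 2.** Put $H=H(n)=n^{1/g}(10^{11}g\log n)^{2+1/g}$. Since $\beta/g=1-2\beta$ and $(2+1/g)\beta=1$, we have
$$H^\beta=10^{11}g\,n^{1-2\beta}\log n .$$
Now take
$$T_n=\{\,n-a_2-a_3:\ a_2,a_3\in A\cap[1,n/32],\ \ a_3\le H\,\}.$$
This set lies in $(n/2,n]$, and by (1) it is determined by $R\cap[1,n/8]$.

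Since $g\ge2$, we have $H\le n/32$ for large $n$. Since $A$ is a $B_2[g]$ sequence, each element of $T_n$ arises from at most $2g$ ordered pairs $(a_2,a_3)$. Using (4) and $32^\beta<6$, we get, almost surely for all large $n$,
$$\mu_n\ \ge\ p_n\,\frac{A(n/32)\,A(H)}{2g}\ \ge\ \frac{n^{\beta-1}}{50}\cdot\frac{(n/32)^\beta H^\beta}{2g\cdot10^6}\ =\ \frac{1000}{32^\beta}\log n\ \ge\ 32\log n .$$
By the Proposition, almost surely $A\cap T_n$ is nonempty for all large $n$. Any $a_1\in A\cap T_n$ gives $n=a_1+a_2+a_3$ with $a_1,a_2,a_3\in A$ and $a_3\le H$.

Thus $A$ is always a $B_2[g]$ sequence, and it has both properties with probability one. $\blacksquare$
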